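\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}

\title{A short proof that graphs of high degree\\ have large star-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short deterministic proof that every graph with minimum degree $d$ can be partitioned into stars with at least $\sqrt d-\log_2 d-4$ leaves each. This implies a theorem of Nenadov and reduces its error term from $O(d^{1/4}\sqrt{\log d})$ to $O(\log d)$.
\end{abstract}

\section{Introduction}

Let $\calH$ be a family of graphs. An \emph{$\calH$-factor} of a graph $G$ is a collection of vertex-disjoint copies of members of $\calH$ which together cover $V(G)$. When $\calH$ consists of a single graph, the minimum degree which forces such a factor is in general linear in $|V(G)|$, and K\"uhn and Osthus \cite{KO} determined it up to an additive constant. When $\calH$ is infinite, a constant minimum degree may be enough.

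Stars are a case in point. A \emph{star of size $s$} consists of a \emph{centre} joined to $s$ \emph{leaves}, and we write $\calS_\ell$ for the family of stars whose size is $\ell$ or more. Alon and Wormald \cite{AW} proved that minimum degree $d$ forces an $\calS_\ell$-factor with $\ell=\Omega((d/\log d)^{1/3})$. Nenadov \cite[Theorem~1.1]{N} raised this to
\begin{equation}\label{eq:old}
	\ell\ge\sqrt d-Kd^{1/4}\sqrt{\log d}
\end{equation}
for an absolute constant $K$ and all sufficiently large $d$. His proof splits the vertices into several classes according to their degrees, covers these in three rounds, and applies the Lov\'asz Local Lemma three times. We prove a stronger bound by minimising one explicit function and applying Hall's theorem once.

\begin{theorem}\label{thm:main}
	For every $d\ge1$, every graph with minimum degree at least $d$ has an $\calS_\ell$-factor with $\ell=\lfloor\sqrt d-\log_2 d\rfloor-3$.
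\end{theorem}

Since $\log_2 d+4\le d^{1/4}\sqrt{\log d}$ for large $d$, this gives \eqref{eq:old} with $K=1$. A construction of Nenadov \cite[Theorem~1.2]{N} shows that $\ell$ cannot exceed $\lceil\sqrt d\rceil+1$ in general. We do not know whether the logarithm in Theorem~\ref{thm:main} can be replaced by a constant.

Several ideas in the proof have earlier sources. Choosing a dominating set of centres and then distributing the leaves by Hall's theorem is the plan of Alon and Wormald \cite{AW}. Letting the vertices missed by a first family of stars become centres themselves comes from Nenadov's treatment of the bipartite case \cite[Lemma~3.1]{N}. Charging a price for each centre, so that at an optimum every centre is well used, is familiar from Roman domination \cite{CDHH} and from facility location \cite{GMM,KM}. Functions which reward covering an element more than once are used in non-oblivious local search \cite{FW}, and our exponential weights resemble those of Erd\H{o}s and Selfridge \cite{ES}. The proof does not rely on any result from these papers.

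Section~\ref{sec:prelim} records the form of Hall's theorem that we need, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Graphs are finite and simple. We write $N(v)$ for the neighbourhood of a vertex $v$, and $\deg(v,X)$ for $|N(v)\cap X|$.

\section{Preliminaries}\label{sec:prelim}

Hall's theorem says that a bipartite graph with parts $V_1$ and $V_2$ has a matching covering $V_1$ if every $X\subseteq V_1$ has at least $|X|$ neighbours in $V_2$. We use the following standard consequence. Given weights on the edges of a graph, the \emph{load} of a vertex is the total weight of the edges containing it.

\begin{claim}\label{claim:hall}
	Let $\ell$ be a positive integer, and let $B$ be a bipartite graph with parts $V_1$ and $V_2$ in which no vertex of $V_2$ is isolated. Suppose that the edges have non-negative weights such that every load in $V_1$ is at least $\ell$ and every load in $V_2$ is at most $1$. Then $B$ has an $\calS_\ell$-factor.
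\end{claim}

\begin{proof}
	The edges meeting a set $X\subseteq V_1$ have total weight at least $\ell|X|$, so $X$ has at least $\ell|X|$ neighbours in $V_2$. Hall's theorem, applied with $\ell$ copies of each vertex of $V_1$, gives disjoint stars of size $\ell$, one centred at each vertex of $V_1$. Attach each unused vertex of $V_2$ to any of its neighbours.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

As motivation, we first explain how to get about half of the desired bound. Put $k=\sqrt d$. For a set of vertices $C$, let $U$ consist of the vertices outside $C$ with no neighbour in $C$, and choose $C$ to minimise $k|C|+|U|$. Deleting a vertex from $C$ does not help, so each vertex of $C$ has at least $k-1$ neighbours outside $C$ which it shares with no other vertex of $C$. Adding a vertex to $C$ does not help either, so each vertex outside $C$ has at most $k$ neighbours in $U$. Thus a vertex of $U$ has at least $d-k$ neighbours outside $C\cup U$, and can claim a $1/k$ share of each, for a total of at least $k-1$. The claims of $C$ and $U$ may conflict, but after halving all of them, Claim~\ref{claim:hall} gives stars of size at least $\lfloor(k-1)/2\rfloor$.

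To avoid the halving, we let the cost of a vertex decay geometrically with its number of neighbours in $C$, instead of dropping straight to zero. Then a vertex of $U$ cannot have many neighbours on which $C$ relies heavily, because adding it to $C$ would lower the cost. The full proof follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Let $G$ have minimum degree at least $d$, and put $k=\sqrt d$. A single vertex is a star of size $0$, so we may assume that $\ell\ge1$, and hence that $k\ge4$. Choose $C\subseteq V(G)$ to minimise
	\[
		\Phi(C):=k|C|+\sum_{w\notin C}2^{1-\deg(w,C)},
	\]
	and write $j(w):=\deg(w,C)$.

	Adding a vertex $v$ to $C$ raises $k|C|$ by $k$, removes the term of $v$ from the sum, and halves the terms of its neighbours outside $C$. By minimality,
	\begin{equation}\label{eq:add}
		\sum_{w\in N(v)\setminus C}2^{-j(w)}\le k\qquad\text{for every }v\notin C.
	\end{equation}
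	Deleting a vertex $c$ from $C$ lowers $k|C|$ by $k$, creates a term for $c$ which is at most $2$, and doubles the terms of its neighbours outside $C$. Again by minimality,
	\begin{equation}\label{eq:delete}
		\sum_{w\in N(c)\setminus C}2^{1-j(w)}\ge k-2\qquad\text{for every }c\in C.
	\end{equation}

	Partition the vertices outside $C$ into
	\[
		U:=\{w\notin C\colon j(w)=0\}\qquad\text{and}\qquad L:=\{w\notin C\colon j(w)\ge1\}.
	\]
	There are no edges between $C$ and $U$, and by \eqref{eq:add} every vertex outside $C$ has at most $k$ neighbours in $U$.

	We apply Claim~\ref{claim:hall} to the bipartite graph formed by the edges of $G$ between $V_1=C\cup U$ and $V_2=L$. This graph spans $G$, and every vertex of $L$ has a neighbour in $C$. For $w\in L$ with $j=j(w)$, give weight
	\[
		2^{1-j}\ \text{ to each edge from $w$ to $C$},\qquad
		\frac{1-j2^{1-j}}{k}\ \text{ to each edge from $w$ to $U$}.
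	\]
	The weights are non-negative, as $j\le2^{j-1}$ for every positive integer $j$. Since $w$ has $j$ neighbours in $C$ and at most $k$ in $U$, its load is at most $1$. By \eqref{eq:delete}, every vertex of $C$ has load at least $k-2\ge\ell$.

	It remains to bound the load of a vertex $u\in U$, which has at least $d-k$ neighbours in $L$. The inequality $y\le2^y$, valid for all real $y$, gives $j\le\log_2k+2^j/k$ on taking $y=j-\log_2k$. Multiplying by $2^{1-j}$, we get
	\[
		j2^{1-j}\le2^{-j}\log_2d+2/k.
	\]
	Together with \eqref{eq:add} for $v=u$, this shows that the load of $u$ is at least
	\begin{align*}
		\frac1k\sum_{w\in N(u)\cap L}\Bigl(1-\frac2k-2^{-j(w)}\log_2d\Bigr)
		&\ge\frac{d-k}{k}\Bigl(1-\frac2k\Bigr)-\log_2d\\
		&\ge k-3-\log_2d\ \ge\ \ell.
	\end{align*}
	Claim~\ref{claim:hall} now gives an $\calS_\ell$-factor of $G$.
\end{proof}

\end{document}
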